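\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Framing Triangulation Theorem for Integer Flow Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{thmIntro}{Theorem}
\newtheorem{propIntro}[thmIntro]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathfrak F}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\Delta}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

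\begin{abstract}
Berggren recently showed that every framed augmentation of a directed acyclic graph with an integer netflow vector induces a unimodular triangulation of its flow polytope. We give a short proof of this theorem by decomposing integer flows only. The edges of an integer flow are assembled into routes by sorting two lists at each vertex, and the routes are then grouped by removing perfect matchings one at a time. The argument does not assume the unit case of Danilov, Karzanov, and Koshevoy. It also yields explicit heights showing that these triangulations are regular.
\end{abstract}

\maketitle

\section{Introduction}

The nonnegative flows on a directed acyclic graph (DAG) $G$ with a prescribed integer netflow vector $\a$ form the flow polytope $\F_G(\a)$. For the unit netflow vector $(1,0,\dots,0,-1)$, Danilov, Karzanov, and Koshevoy~\cite{DKK} showed that ordering the edges into and out of each vertex determines a regular unimodular triangulation of this polytope. M\'esz\'aros, Morales, and Striker~\cite{MMS} related these \emph{framing triangulations} to the subdivisions of Postnikov and Stanley, and their dual graphs underlie the framing lattices of von Bell and Ceballos~\cite{vBC}.

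The construction was extended to netflow vectors with one negative entry by Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{DHY}, and to strongly planar DAGs by Berggren~\cite{PLAN}. Berggren~\cite{Ber} then treated arbitrary $G$ and $\a$. That proof, the only one we know of in this generality, passes through two auxiliary graphs in order to apply the theorem of~\cite{DKK}, and then analyzes a greedy algorithm on real-valued flows.

The purpose of this article is to give a simpler proof. We keep Berggren's outline, in which a flow is split into routes and the routes are grouped greedily, but we apply it only to integer flows, viewed as multisets of edges. For these, the case of~\cite{DKK} that is needed can be proved directly by sorting. Moreover, the greedy algorithm becomes a restatement of the definition of a simplex, so existence and uniqueness of the decomposition come together. Apart from basic facts about polytopes, we quote only K\H{o}nig's theorem that a regular bipartite graph has a perfect matching, which~\cite{Ber} also uses.

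\subsection{Results}

A \emph{framed augmentation} of $(G,\a)$ moves the netflow onto new pendant vertices and orders the edges at each original vertex (Definition~\ref{defn:aug}). It determines a totally ordered set of \emph{layerings}. Each layering $L$ is a set of paths adding up to an integer point $\J(L)$ of $\F_G(\a)$. Certain sets $\L$ of layerings are called \emph{layering-simplices} (Definition~\ref{defn:simplex}), and we write $\D(\L):=\conv\{\J(L):L\in\L\}$. We reprove the main theorem of~\cite{Ber}.

\begin{thmIntro}[{\cite[Theorem 4.8]{Ber}}]\label{thm:main}
For every DAG $G$, integer netflow vector $\a$, and framed augmentation $(\hat G,\hat\a,\hat\FF)$ of $(G,\a)$, the set
\[
\T(\hat G,\hat\a,\hat\FF):=\{\D(\L)\ :\ \L\text{ is a layering-simplex}\}
\]
is a unimodular lattice triangulation of $\F_G(\a)$.
\end{thmIntro}

The proof shows that each integer point of $k\F_G(\a)$ is, in exactly one way, a sum of $k$ layerings drawn with repetition from a layering-simplex. The same argument gives regularity, which is left aside in~\cite{Ber}.

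\begin{propIntro}[{Proposition~\ref{prop:regular}}]\label{prop:regularI}
The triangulation $\T(\hat G,\hat\a,\hat\FF)$ is regular.
\end{propIntro}

Section~\ref{sec:background} recalls the definitions. The entire proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}. Section~\ref{sec:regular} deduces regularity, and Section~\ref{sec:relation} compares our argument with earlier ones and records what it takes from them.

\section{Background}\label{sec:background}

This section contains definitions only. They are those of~\cite{Ber}, with lighter notation.

\subsection{Triangulations and flow polytopes}

A \emph{lattice triangulation} of a polytope $P$ is a finite set of simplices with integer vertices which is closed under taking faces, has union $P$, and in which any two simplices meet in a common (possibly empty) face. It is \emph{unimodular} if every simplex has normalized volume $1$ in its affine span. Equivalently, every integer point of that span is an integer affine combination of the vertices of the simplex.

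Throughout, $G=(V,E)$ is a DAG, with parallel edges allowed, and $\a\in\mathbb Z^V$. We label $V=[n]$ so that each edge points from a smaller vertex to a larger one. An \emph{$\a$-flow} is a vector $F\in\mathbb R_{\geq0}^E$ whose outflow minus inflow at each vertex $v$ equals $\a_v$. The $\a$-flows form a rational polytope $\F_G(\a)$, possibly empty, and $k\F_G(\a)=\F_G(k\a)$ for $k\geq1$.

\subsection{Framed augmentations}

\begin{defn}\label{defn:aug}
An \emph{augmentation} $(\hat G,\hat\a)$ of $(G,\a)$ is obtained by adding a set $X$ of \emph{inflow vertices} and a set $Y$ of \emph{outflow vertices}, each attached to $G$ by a single edge.
\begin{enumerate}
\item A vertex $v$ with $\a_v>0$ receives edges from $\a_v$ inflow vertices $x$, each with $\hat\a_x=1$.
\item A vertex $v$ with $\a_v<0$ sends edges to one or more outflow vertices $y$, whose netflows $\hat\a_y$ are negative integers with sum $\a_v$.
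\end{enumerate}
We set $\hat\a_v=0$ for $v\in V$ and write $\hat E$ for the edge set of $\hat G$. A \emph{framing} $\hat\FF$ consists of a total order on $X$ and, for each $v\in V$, total orders on the edges of $\hat G$ entering $v$ and on those leaving $v$.
\end{defn}

Fix a framed augmentation $(\hat G,\hat\a,\hat\FF)$. A \emph{route} is a directed path from $X$ to $Y$. The paths from $X$ to a vertex $v\in V$ are totally ordered by the \emph{pre-$v$ order} $<_v^-$: read two of them backwards from $v$ and use the framing to compare the first edges in which they differ. Reading forwards gives the \emph{post-$v$ order} $<_v^+$ on paths from $v\in V\cup X$ to $Y$. We apply these orders to routes through $v$ by comparing their parts before and after $v$, respectively.

\begin{defn}
Two routes are \emph{incompatible} if they can be named $p$ and $q$ so that $p<_v^-q$ and $q<_v^+p$ at some common vertex $v\in V$. A set or multiset of routes is \emph{compatible} if no two of its members are incompatible.
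\end{defn}

For a multiset $R$ of routes, the vector $\I(R)\in\mathbb Z^{\hat E}$ counts the routes of $R$ through each edge. Sums and differences of multisets are taken with multiplicity.

\subsection{Layerings and layering-simplices}

Say that a multiset of routes has \emph{degree} $k$ if exactly $k$ of its routes start at each $x\in X$ and exactly $k|\hat\a_y|$ end at each $y\in Y$. A \emph{layering} $L$ is a compatible set of routes of degree $1$. The restriction $\J(L)$ of $\I(L)$ to $E$ is an integer $\a$-flow.

To compare two layerings, take the largest $x\in X$ at which they start different routes and compare these routes by $<_x^+$. We write $<$ for the resulting order on layerings. We will use only that it is a total order.

\begin{defn}\label{defn:simplex}
A set of layerings $\{L^1<\dots<L^m\}$ is a \emph{layering-simplex} if
\begin{enumerate}
\item $L^1\cup\dots\cup L^m$ is compatible, and
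\item each $L^i$ is the least layering contained in $L^i\cup\dots\cup L^m$.
\end{enumerate}
\end{defn}

Deleting a layering can only shrink these unions, so the layering-simplices form a simplicial complex.

\begin{remk}
In~\cite{Ber}, compatible sets are called route-cliques, and our $\J$ and $\D$ are written $\check\J$ and $\check\D_1$. A route there may join any source of $\hat G$ to any sink, but only routes from $X$ to $Y$ occur in layerings. We require layerings to be compatible, as in the introduction of~\cite{Ber}. By condition (1), dropping this requirement would not change the layering-simplices.
\end{remk}

\section{Framing Triangulations via Integer Flows}\label{sec:proof}

We first turn an integer flow into routes, then turn the routes into layerings, and finally check that integer points suffice to recognize a unimodular triangulation.

\subsection{Sorting edges into routes}

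The following is the integer case of~\cite[Theorem 1]{DKK}, which we prove directly on $\hat G$.

\begin{lemma}\label{lem:sort}
If $\hat F\in\mathbb Z_{\geq0}^{\hat E}$ has equal inflow and outflow at every $v\in V$, then $\hat F=\I(R)$ for exactly one compatible multiset $R$ of routes.
\end{lemma}

\begin{proof}
An \emph{inversion} at $v$ is a pair of routes $p<_v^-q$ such that $q$ leaves $v$ by a smaller edge than $p$ does. Such routes are incompatible. Conversely, if $p<_v^-q$ and $q<_v^+p$, follow both routes from $v$ to the vertex $w$ where they part. Then $p<_w^-q$, so they form an inversion at $w$. Hence a multiset is compatible if and only if it has no inversions.

The multisets $R$ with $\I(R)=\hat F$ are exactly the outcomes of the following process. Start with $\hat F(e)$ copies of each edge $e$ leaving $X$, regarded as paths. For $v=1,\dots,n$ in turn, take $\hat F(e)$ copies of each edge $e$ leaving $v$, pair them with the paths that currently end at $v$, and extend each of these paths by its partner. A pairing always exists: the edges into $v$ have all been placed earlier, so the number of paths ending at $v$ is the inflow at $v$, which equals the outflow.

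Whether the outcome has an inversion at $v$ depends only on the pairs formed at step $v$. Up to exchanging identical copies, exactly one pairing avoids an inversion: sort the paths by $<_v^-$, sort the edges by the framing, and give the $j$th edge to the $j$th path. So exactly one outcome is compatible.
\end{proof}

\subsection{Grouping routes into layerings}

K\H{o}nig's theorem~\cite{Kon} states that a finite bipartite multigraph whose vertices all have the same degree $k\geq1$ has a perfect matching.

\begin{lemma}\label{lem:match}
A compatible multiset of routes of degree $k\geq1$ contains a layering.
\end{lemma}

\begin{proof}
Split each $y\in Y$ into $|\hat\a_y|$ copies and share out the routes ending at $y$, giving $k$ to each copy. The routes are now the edges of a $k$-regular bipartite multigraph between $X$ and these copies, and a perfect matching is a layering.
\end{proof}

\begin{prop}\label{prop:unique}
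Let $k\geq1$ be an integer and let $F$ be an integer point of $k\F_G(\a)$. There is exactly one sequence of layerings $L^1\leq\dots\leq L^k$ such that $F=\sum_i\J(L^i)$ and the set $\{L^1,\dots,L^k\}$ is a layering-simplex.
\end{prop}

\begin{proof}
Extend $F$ to $\hat F\in\mathbb Z_{\geq0}^{\hat E}$ by putting $k$ on the edge at each $x\in X$ and $k|\hat\a_y|$ on the edge at each $y\in Y$. Inflow now equals outflow on $V$, so Lemma~\ref{lem:sort} gives a unique compatible multiset $R$ with $\I(R)=\hat F$. It has degree $k$.

For any layerings $L^1\leq\dots\leq L^k$, the vector $\I(L^1+\dots+L^k)$ agrees with $\hat F$ outside $E$. Hence $F=\sum_i\J(L^i)$ and Definition~\ref{defn:simplex}~(1) together say exactly that
\begin{equation}\label{eq:sum}
L^1+\dots+L^k=R.
\end{equation}
Given~\eqref{eq:sum}, Definition~\ref{defn:simplex}~(2) says exactly that
\begin{equation}\label{eq:greedy}
L^i\text{ is the least layering contained in }R-L^1-\dots-L^{i-1}\qquad(i=1,\dots,k).
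\end{equation}
Indeed, this remainder has underlying set $L^i\cup\dots\cup L^k$, and a repeated layering merely repeats a condition.

The recursion~\eqref{eq:greedy} has at most one solution. It has one by Lemma~\ref{lem:match}, since the $i$th remainder is compatible of degree $k-i+1\geq1$. This solution is weakly increasing because the remainders shrink. It satisfies~\eqref{eq:sum} because what is left after $k$ steps has degree $0$, and so is empty.
\end{proof}

\begin{example}
We take the graph of~\cite[Example 3.17]{Ber}, with $\a=(1,1,0,-2)$ and edges
\[
\alpha_1:1\to3,\qquad\beta_1:2\to3,\qquad\gamma:2\to4,\qquad\alpha_2,\beta_2:3\to4.
\]
Attach inflow vertices $x_1<x_2$ at $1$ and $2$ and a single outflow vertex at $4$. We omit the new edges when writing routes. Frame by $\beta_1<\gamma$ at vertex $2$, and by $\alpha_1<\beta_1$ and $\alpha_2<\beta_2$ at vertex $3$.

Let $k=2$, and let $F$ be $2$ on $\alpha_1$ and $\beta_2$ and $1$ elsewhere. At vertex $3$ we pair the sorted lists $(\alpha_1,\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2,\beta_2)$, which gives $R=\{\alpha_1\alpha_2,\alpha_1\beta_2,\beta_1\beta_2,\gamma\}$. The least layering in $R$ is $L^1=\{\alpha_1\alpha_2,\beta_1\beta_2\}$, and removing it leaves $L^2=\{\alpha_1\beta_2,\gamma\}$.
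\end{example}

\subsection{From integer points to triangulations}

The last step is a standard fact about polytopes. We include its proof.

\begin{lemma}\label{lem:criterion}
Let $z_1,\dots,z_r$ be integer points of a rational polytope $P$ and let $\K$ be a simplicial complex on $[r]$. Suppose that for each integer $k\geq1$, every integer point of $kP$ equals $\sum_jc_jz_j$ for exactly one $c\in\mathbb Z_{\geq0}^r$ with sum $k$ and support in $\K$. Then the sets $\D_\sigma:=\conv\{z_j:j\in\sigma\}$ for $\sigma\in\K$ form a unimodular lattice triangulation of $P$.
\end{lemma}

\begin{proof}
Clearing denominators shows that every rational point of $kP$ has exactly one such expression with $c\in\mathbb Q_{\geq0}^r$. In particular, the closed set $\bigcup_\sigma\D_\sigma$ contains all rational points of $P$, so it equals $P$.

Let $\sigma\in\K$ be nonempty and let $z$ be an integer point in the affine span of $\D_\sigma$. Write $z=\sum_{j\in\sigma}c_jz_j$ in any way with rational $c_j$ of sum $1$. For a large integer $N$, the numbers $c_j+N$ are positive and express the integer point $z+N\sum_{j\in\sigma}z_j$ of $(1+N|\sigma|)P$. By uniqueness they are integers, and hence so are the $c_j$. This rules out an affine dependence among the $z_j$ with $j\in\sigma$, since we could add a small multiple of a rational dependence to $c$. Thus $\D_\sigma$ is a unimodular simplex, and its faces are the $\D_\tau$ with $\tau\subseteq\sigma$.

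Finally, for $\sigma,\tau\in\K$, each vertex of $\D_\sigma\cap\D_\tau$ is rational and so has rational barycentric coordinates in both simplices. By uniqueness these coincide, so they are supported on $\sigma\cap\tau$. Hence $\D_\sigma\cap\D_\tau=\D_{\sigma\cap\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:criterion} to $P=\F_G(\a)$, the points $\J(L)$, and the complex of layering-simplices. Its hypothesis is Proposition~\ref{prop:unique}.
\end{proof}

\section{Regularity of Framing Triangulations}\label{sec:regular}

We now find heights $h(L)$ such that the simplices of $\T(\hat G,\hat\a,\hat\FF)$ are the projections of the lower faces of the convex hull of the points $(\J(L),h(L))$. The heights have one term for each sorting step and one for the greedy step.

For a route $p$ through $v\in V$, let $w_v(p):=ij$, where $p$ reaches $v$ along the $i$th path in the pre-$v$ order and leaves by the $j$th outgoing edge. Put $w_v(p):=0$ if $p$ avoids $v$, and extend $w_v$ additively to multisets of routes. Let $\rho(L)\geq1$ be the position of $L$ in the order on layerings.

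\begin{prop}\label{prop:regular}
For all sufficiently small $\varepsilon>0$, the triangulation $\T(\hat G,\hat\a,\hat\FF)$ is the regular subdivision induced by
\[
h(L):=-\sum_{v=1}^n\varepsilon^vw_v(L)-\varepsilon^{n+\rho(L)}.
\]
\end{prop}

\begin{proof}
Let $\M=\{M^1<\dots<M^k\}$ be an inclusion-minimal set of layerings which is not a layering-simplex. Let $L^1\leq\dots\leq L^k$ be the sequence given by Proposition~\ref{prop:unique} for $\sum_i\J(M^i)$. The multisets $R:=\sum_iL^i$ and $S:=\sum_iM^i$ satisfy $\I(R)=\I(S)$. We claim that for small $\varepsilon$,
\begin{equation}\label{eq:height}
\sum_ih(L^i)<\sum_ih(M^i).
\end{equation}

Suppose first that $S$ is not compatible, and let $v$ be the least vertex at which it has an inversion. In the process of Lemma~\ref{lem:sort}, $R$ and $S$ use the same pairings before step $v$, so $w_u(R)=w_u(S)$ for $u<v$. At step $v$ they pair the same paths with the same edges, and only $R$ does so in sorted order. Exchanging the edges of an inverted pair strictly increases the sum of the products $ij$, so $w_v(R)>w_v(S)$. The terms in $\varepsilon^v$ then give~\eqref{eq:height}.

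If $S$ is compatible, then $S=R$ and all terms involving the $w_v$ cancel. By minimality of $\M$, Definition~\ref{defn:simplex}~(2) fails at $i=1$, so $L^1<M^1$. The terms in $\varepsilon^{n+\rho(L^1)}$ then give~\eqref{eq:height}.

Take $\varepsilon$ small enough for all of the finitely many sets $\M$. The layerings on a lower face are those with $\ell(\J(L))=h(L)$, for some affine function $\ell$ satisfying $\ell(\J(L))\leq h(L)$ for all $L$. If they included some $\M$, we would have
\[
\sum_ih(M^i)=\sum_i\ell(\J(M^i))=\sum_i\ell(\J(L^i))\leq\sum_ih(L^i),
\]
contrary to~\eqref{eq:height}. So they form a layering-simplex. The lower faces therefore project to a subcomplex of $\T(\hat G,\hat\a,\hat\FF)$. This subcomplex covers $\F_G(\a)$, so it is the whole triangulation.
\end{proof}

\section{Relation to Existing Proofs}\label{sec:relation}

\subsection{Berggren's proof}

The statement of Theorem~\ref{thm:main} is due to Berggren, as is the plan of repeatedly removing the least layering from a decomposition into routes. The splitting of outflow vertices in Lemma~\ref{lem:match} is the final step of~\cite[Proposition 3.19]{Ber}. The following parts of that proof are no longer needed.
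\begin{enumerate}
\item \emph{The theorem of~\cite{DKK} and the reductions to it.} In~\cite{Ber} one restricts to the flow-supporting subgraph, proves a separate theorem for ``conservationist'' netflows by identifying all sources and all sinks, and transports the result back. Lemma~\ref{lem:sort} replaces all of this.
\item \emph{The rational approximation.} To find a layering among the routes of a real flow, \cite[Proposition 3.19]{Ber} first moves to a rational point of the same dilated simplex of~\cite{DKK} and rescales. Our remainders are multisets already.
\item \emph{The analysis of the algorithm.} The proof of~\cite[Theorem 3.20]{Ber} tracks real coefficients and treats termination, integrality, and uniqueness separately, the last by an induction using~\cite[Lemma 3.15]{Ber}. We remove one copy of a layering at a time, so there are no coefficients to determine, and~\eqref{eq:greedy} is both the algorithm and the definition.
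\end{enumerate}
Non-integer points appear only in Lemma~\ref{lem:criterion}, which takes the place of~\cite[Corollary 3.21]{Ber}.

\subsection{Postnikov--Stanley subdivisions}

The idea of pairing incoming paths with outgoing edges without crossings, one vertex at a time, is not ours. It is the mechanism of the framed Postnikov--Stanley triangulations, which were identified with those of~\cite{DKK} in~\cite{MMS}, and of the groves used in~\cite{DHY}. Those works encode simplices by noncrossing bipartite trees and forests. Lemma~\ref{lem:sort} applies the mechanism to a single integer flow, where it amounts to sorting.

\subsection{Pulling triangulations}

Repeatedly subtracting the least available vertex is the rule behind pulling triangulations, and Stanley~\cite{Sta} showed that these are unimodular for the Birkhoff polytope. The link between unimodular triangulations and unique decompositions of integer points expressed by Lemma~\ref{lem:criterion} is familiar from~\cite{Sta} and, in terms of standard monomials, from~\cite[Chapter 8]{Stu}. Other regular unimodular triangulations of flow polytopes are obtained by slicing along integer translates of the coordinate hyperplanes and then pulling; see~\cite{HP,HPPS}. The heights of Section~\ref{sec:regular} follow the same two-stage pattern. The terms $w_v$ penalize incompatible routes, as the heights of~\cite{DKK} do in the unit case, and the last term is the usual height function for pulling.

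\begin{thebibliography}{HPPS21}

\bibitem[vBC25]{vBC}
M.~von Bell and C.~Ceballos, \emph{Framing lattices and flow polytopes}, arXiv:2512.20575, 2025.

\bibitem[Ber25]{PLAN}
J.~Berggren, \emph{Framing triangulations and framing posets of planar DAGs with nontrivial netflow vectors}, arXiv:2507.12684, 2025.

\bibitem[Ber26]{Ber}
J.~Berggren, \emph{Framing triangulations for arbitrary integer flow polytopes}, arXiv:2605.24328, 2026.

\bibitem[DKK12]{DKK}
V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, FPSAC 2012, Discrete Math. Theor. Comput. Sci. Proc. AR (2012), 481--490.

\bibitem[GHY25]{DHY}
R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, and M.~Yip, \emph{Permutation flows I: Triangulations of flow polytopes (research announcement)}, arXiv:2512.04078, 2025.

\bibitem[HP06]{HP}
C.~Haase and A.~Paffenholz, \emph{Gr\"obner bases for transportation polytopes}, arXiv:math/0607194, 2006.

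\bibitem[HPPS21]{HPPS}
C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem[K\H{o}n16]{Kon}
D.~K\H{o}nig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem[MMS19]{MMS}
K.~M\'esz\'aros, A.~H. Morales, and J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. \textbf{62} (2019), 128--163.

\bibitem[Sta80]{Sta}
R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem[Stu96]{Stu}
B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
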